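\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}

\begin{document}

\begin{center}
{\Large\bf The flat limit of topologically new massive gravity\\ beyond the linearized approximation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Linearized topologically new massive gravity loses one of its two modes as $\Lambda\to0$, and this has been read as a van Dam-Veltman-Zakharov discontinuity. We determine the limit in the full theory, on bounded domains of dependence, with scalar matter and without symmetry. The Cauchy problem is well posed when the initial surface is spacelike for a second metric built from the curvature. Every smooth solution of this kind with $\Lambda=0$ is a limit of solutions with $\Lambda\neq0$, so no mode is lost. On the scale of the anti-de Sitter radius one mode does decouple, but it is the massive graviton: the vacuum limits are the conformally flat metrics of constant $\sigma_2$ curvature. We also prove that the $1/\Lambda$ pole in the linear response to a source is removed by the nonlinear terms.
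\end{abstract}

\section{Introduction}

The number of local degrees of freedom (DOF) of topologically new massive gravity (TNMG) depends on how it is counted. Linearization about Minkowski spacetime has an accidental Weyl symmetry and gives one spin-2 mode~\cite{And,DM}. Hamiltonian analysis of the full theory gives two~\cite{HRTZ}, with a bifurcation of the constraints where $G^{00}=0$~\cite{HRTZ,DEG}. Myung~\cite{Myung} noted that both modes are present in the linearized theory on anti-de Sitter (AdS$_3$) spacetime, and that the lighter one becomes a gauge mode at $\Lambda=0$. He interpreted this as a van Dam-Veltman-Zakharov (vDVZ) discontinuity and left interactions aside.

In four dimensions the vDVZ discontinuity~\cite{vDVZ} concerns the linear response to a source. It disappears on a curved background~\cite{AdS}, and Vainshtein argued that interactions remove it in flat space~\cite{Vain}. The nonlinear question is usually studied through formal decoupling limits. For new massive gravity (NMG) this gives a cubic Galileon~\cite{dR}, and the conformal mode is a conformal Galileon~\cite{dR,GT}. Decoupling limits near partially massless points in four dimensions were studied in~\cite{PM}. Neither a count of constraints nor a limit of Lagrangians says whether exact solutions converge, or which limits they attain. To our knowledge this has remained open for TNMG.

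Here we answer these questions on bounded domains of dependence, under one open condition on the curvature. Theorem~\ref{t1} solves the Cauchy problem. Theorem~\ref{t2} shows that there is no discontinuity at fixed curvature. Theorem~\ref{t3}, our main result, identifies the limit when the curvature goes to zero with $\Lambda$: the mode discarded in the linearized theory survives, and on the AdS scale it is the only one that does. A corollary gives a Vainshtein mechanism for exact solutions.

\medskip
The action is that of generalized massive gravity~\cite{BHT} with a multiplet of scalars $\chi$ and a smooth potential $W$,
\begin{equation}
I=\int d^3x\sqrt{-g}\left[\frac{1}{16\pi G}\Big(\sigma R-2\Lambda_0+\frac{K}{m^2}+\frac{L_{\rm CS}}{\mu}\Big)-\frac12(\nabla\chi)^2-W(\chi)\right],
\end{equation}
where $K=R_{ab}R^{ab}-\frac38R^2$ and $L_{\rm CS}$ is the gravitational Chern-Simons term. Cosmological TNMG has $\sigma=0$ and $\Lambda_0=\Lambda^2/4m^2$, and its metric equation is
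\begin{equation}\label{orig}
\Lambda_0g_{ab}+\frac{1}{2m^2}K_{ab}+\frac1\mu C_{ab}=8\pi G\,T_{ab}.
\end{equation}
We put
\[
M=\frac{m^2}{\mu},\qquad \kappa=8\pi Gm^2,\qquad \rho=-\tr T=\tfrac12(\nabla\chi)^2+3W,
\]
and choose the orientation so that $M\ge0$. The case $M=0=\Lambda$ is massless NMG~\cite{Deser}.

Components refer to an orthonormal frame, with $\eta={\rm diag}(-1,1,1)$, $\epsilon_{012}=1$ and $\epsilon_{ij}=\epsilon_{0ij}$ for $i,j=1,2$. Let $S_{ab}=R_{ab}-\frac14R\eta_{ab}$ be the Schouten tensor, and define
\begin{gather*}
(\curl X)_{ab}=\epsilon_a{}^{cd}\nabla_cX_{db},\qquad
(\cof S)_{ab}=-\tfrac12\epsilon_a{}^{cd}\epsilon_b{}^{ef}S_{ce}S_{df},\\
\sigma_2=\tfrac12\big[(\tr S)^2-\tr S^2\big]=-\tfrac12K .
\end{gather*}
The Cotton tensor is $C=\curl S$, and $\cof S=S^2-(\tr S)S+\sigma_2\eta$. Commuting two derivatives in $\curl C$, and expressing the tensor $K_{ab}$ of~\cite{BHT} through $S$, one finds
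\begin{align*}
\curl C&=\Box S-\nabla\nabla\tr S-3S^2+(\tr S^2)\eta,\\
\tfrac12(K_{ab})&=\Box S-\nabla\nabla\tr S-4S^2+(\tr S)S+\tfrac12\big[3\tr S^2-(\tr S)^2\big]\eta .
\end{align*}
Thus (\ref{orig}) and the matter equation become
\begin{equation}\label{eom}
\curl C+MC=Q\equiv\cof S-\tfrac14\Lambda^2\eta+\kappa T,\qquad \Box\chi=W' .
\end{equation}
The trace of the first equation contains no derivative of the curvature:
\begin{equation}\label{trace}
\sigma_2=\tfrac34\Lambda^2+\kappa\rho .
\end{equation}

On AdS$_3$ one has $S=\frac12\Lambda\eta$ with $\Lambda=-1/\ell^2$. The linearized vacuum equation is
\begin{equation}\label{lin}
(\curl+m_1)(\curl+m_2)\,\delta S=0,\qquad m_1+m_2=M,\quad m_1m_2=\tfrac12\Lambda ,
\end{equation}
which is the spectrum of~\cite{Myung}. As $\Lambda\to0$ one has $m_1\to M$ and $m_2\simeq\Lambda/2M\to0$.

The nonlinear theory has a second metric,
\begin{equation}
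\hat g=S^2+\sigma_2\,\eta .
\end{equation}
Let $H=(\tr S)\eta-S$ be minus the Einstein tensor, so that $\delta\sigma_2=H^{ab}\delta S_{ab}$. In a frame with $e_0$ normal to a spacelike surface, expanding in components gives
\begin{gather}
\sigma_2=-S_{00}S_{ii}+S_{0i}S_{0i}+\det(S_{ij}),\qquad H^{00}=-S_{ii},\label{s00}\\
H^{0i}H^{0j}-H^{00}H^{ij}=\epsilon_{ik}\epsilon_{jl}\,\hat g_{kl}.\label{disc}
\end{gather}
We call the fields on the surface \emph{admissible} if $\hat g_{ij}$ is positive definite. Then $H^{00}\ne0$, since otherwise the left side of (\ref{disc}) has rank at most one. Hence
\begin{equation}\label{nh}
\frac{H^{ab}}{H^{00}}=n^an^b-h^{ab},\qquad n^a=\frac{H^{0a}}{H^{00}},
\end{equation}
where $h^{0a}=0$ and $h^{ij}$ is positive definite. So $H$ defines a second characteristic cone. AdS$_3$ is admissible because $\hat g=\Lambda^2g$ there. Minkowski spacetime is not, but we shall find admissible vacuum solutions with $\Lambda=0$ and arbitrarily small curvature.

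\medskip
Firstly, we solve the Cauchy problem. We follow the general scheme of Friedrich's frame reductions~\cite{Fried}, with the first-order variables of~\cite{HRTZ}. Use Gaussian coordinates $(t,x)$ and a parallel frame, so that $e^0=dt$, $e^i(\partial_t)=0$ and $\omega^{ab}(\partial_t)=0$. The unknown is
\[
u=(e^i,\ \omega^{ab},\ S_{ab},\ C_{ab},\ \chi,\ p_a,\ q_{ab}),
\]
where no symmetry of $S,C,q$ is assumed. We build $H$, $\hat g$ and $\sigma_2$ from the symmetric part of $S$, and $T,\rho$ from $\chi$ and $p$. Put $S^b=e^cS_c{}^b$ and $\cR^{ab}=e^a\wedge S^b-e^b\wedge S^a$. Equations (\ref{eom}) are equivalent to the vanishing of the forms
\begin{equation}\label{z1}
d_\omega e^a,\qquad R^{ab}(\omega)-\cR^{ab},\qquad d\chi-e^ap_a,\qquad d_\omega p_b-e^aq_{ab},
\end{equation}
of the tensors
\begin{equation}\label{z2}
\begin{gathered}
Z^S=\curl S-C,\qquad Z^C=\curl C+MC-Q,\\
Z^q_{ab}=(\curl q)_{ab}-\tfrac12\epsilon_a{}^{cd}\cR_{bfcd}\,p^f,
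\end{gathered}
\end{equation}
and of the algebraic quantities
\begin{equation}\label{z3}
\begin{gathered}
A^X_{ab}=X_{ab}-X_{ba}\quad(X=S,C,q),\\
\tau^S=\sigma_2-\tfrac34\Lambda^2-\kappa\rho,\qquad\tau^C=\tr C,\qquad\tau^q=\tr q-W'.
\end{gathered}
\end{equation}
To treat the three tensors together, associate to $X=C$ and $X=q$ the tensor $H=\eta$, for which $n=e_0$ and $h^{ij}=\delta^{ij}$. The definition of $\curl$ gives the identity
\begin{equation}\label{id}
H^{cd}\nabla_cA^X_{db}+H^{cd}\nabla_bX_{cd}=H^{cd}\nabla_cX_{db}-\epsilon_{bc}{}^aH^{cd}(\curl X)_{ad}.
\end{equation}
It shows that every solution also satisfies
\begin{equation}\label{div}
\begin{gathered}
H^{cd}\nabla_cS_{db}=\epsilon_{bc}{}^aH^{cd}C_{ad}+\kappa(p^cq_{bc}+3W'p_b),\\
\nabla^aC_{ab}=0,\qquad \nabla^aq_{ab}=W''p_b+S_{bc}p^c+(\tr S)p_b .
\end{gathered}
\end{equation}

The \emph{reduced system} consists of (\ref{div}), the equations $Z^i{}_b=n^iZ^0{}_b$ for each tensor in (\ref{z2}), and the vanishing of the forms (\ref{z1}) contracted with $\partial_t$. The \emph{constraints} are the vanishing at $t=0$ of (\ref{z3}), of $Z_{0b}$, and of the pull-backs of (\ref{z1}).

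All but three constraints can be solved explicitly. Let $D_i$ be the covariant derivative of the initial metric $\gamma$, and $\cK_{ij}$ the extrinsic curvature. For any $X$,
\begin{equation}\label{curl0}
\begin{aligned}
(\curl X)_{00}&=\epsilon_{ij}(D_iX_{j0}-\cK_{ik}X_{jk}),\\
(\curl X)_{0k}&=\epsilon_{ij}(D_iX_{jk}-\cK_{ik}X_{j0}).
\end{aligned}
\end{equation}
Choose $\gamma,\cK,\chi,p_0$ and the trace-free parts $S^\circ,C^\circ$ of $S_{ij},C_{ij}$. Take $S,C,q$ symmetric, with
\begin{equation}\label{data}
\begin{gathered}
S_{ii}=\tfrac12R_\gamma+\det\cK,\qquad S_{0j}=D_i\cK_{ij}-D_j\cK_{ii},\\
C_{0b}=(\curl S)_{0b},\qquad C_{ii}=C_{00},\qquad p_i=D_i\chi,\qquad q_{ib}=\nabla_ip_b .
\end{gathered}
\end{equation}
The first line is the Gauss-Codazzi system, and $Z^q_{0b}=0$ is the Ricci identity along the surface. The component $q_{00}$ is fixed by $\tau^q=0$. The component $S_{00}$ is fixed by $\tau^S=0$, using (\ref{s00}) and $S_{ii}\ne0$. There remain the three equations
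\begin{equation}\label{con}
(\curl C)_{0b}+MC_{0b}=Q_{0b},
\end{equation}
in which neither $S_{00}$ nor $q$ occurs.

Data are given on a closed disc $B$. A \emph{lens} is a region $0\le t\le t_*$, $|x|\le r_*(t)$ over $B$, with $r_*>0$ smooth, whose rim moves inward strictly faster than both characteristic cones. A solution on a lens is admissible if it is admissible on each slice. We write $\|\cdot\|_s$ for the Sobolev $H^s$ norm on a slice, and fix any integer $s\ge4$.

\begin{theorem}\label{t1}
For all $\Lambda,M,\kappa$, admissible data $u(0)\in H^s(B)$ that satisfy the constraints determine a solution of (\ref{eom}) on some lens. It is unique in the Gaussian gauge, remains in $H^s$, and depends continuously on the data.
\end{theorem}

\begin{proof}
The reduced equations for $e,\omega,\chi,p$ contain no spatial derivatives. For $X=S,C,q$ and fixed $b$, put $v_a=X_{ab}$. By (\ref{nh}), the principal parts of the equations for $v$ are
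\[
n^a(\nabla_av_i-\nabla_iv_a),\qquad n^an^c\nabla_av_c-h^{ij}\nabla_iv_j .
\]
Multiply them by $h^{ij}v'_j$ and $n\cdot v'$ and add. The symbol at the covector $\xi$ is
\[
(n\cdot\xi)\big[(n\cdot v)(n\cdot v')+h^{ij}v_iv'_j\big]-h^{ij}\xi_i\big[(n\cdot v')v_j+(n\cdot v)v'_j\big].
\]
It is symmetric in $v,v'$ and positive definite for $\xi=dt$. So the reduced system is quasilinear symmetric hyperbolic. In two space dimensions such systems are locally well posed in $H^s$ for $s>2$, have finite propagation speed, and can be continued while the $H^s$ norm is bounded and $u$ stays in a compact part of the region of hyperbolicity~\cite{Kato}. We apply this after extending the data to the plane. The solution on the lens does not depend on the extension.

It remains to show that (\ref{z1})--(\ref{z3}) vanish. Write $\simeq$ for equality modulo linear combinations of these quantities, undifferentiated, with bounded coefficients. In particular a commutator of covariant derivatives may be replaced by the action of $\cR$.

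The exterior covariant derivative of each form in (\ref{z1}) is $\simeq0$. For the first this follows from $A^S\simeq0$. For the second, $d_\omega\cR^{ab}$ is $\simeq$ a multiple of $C^{ab}-C^{ba}$. For the last two it follows from $A^q\simeq0$ and $Z^q\simeq0$. These forms are annihilated by $\partial_t$, so by Cartan's formula their time derivatives are $\simeq0$.

Next, for $X=S$ or $C$,
\[
\nabla^a(\curl X)_{ab}\simeq\epsilon_b{}^{cd}(SX)_{cd},\qquad
\nabla^a(\cof S)_{ab}\simeq-\epsilon_b{}^{cd}(CS)_{cd},
\]
and $\nabla^aT_{ab}\simeq\tau^qp_b+p^aA^q_{ab}\simeq0$. The matrices $S^2$ and $SC+CS$ are $\simeq$ symmetric, and $\nabla^aC_{ab}=0$. Therefore $\nabla^aZ^S_{ab}\simeq0$ and $\nabla^aZ^C_{ab}\simeq0$. In $\nabla^aZ^q_{ab}$ the commutator term cancels the term with $\nabla p$, and $d_\omega\cR\simeq0$ removes the rest. As $Z^a{}_b=n^aZ^0{}_b$, we obtain $n^a\nabla_aZ^0{}_b\simeq0$ in all three cases.

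Finally, take the traces of (\ref{z2}), using $\tr Q\simeq\tau^S$, and insert (\ref{div}) in (\ref{id}). This gives, for $X=S,C,q$,
\[
\epsilon^{abc}\nabla_aA^X_{bc}\simeq0,\qquad H^{cd}\nabla_cA^X_{db}+\nabla_b\tau^X\simeq0 .
\]
Use the frame formed by $n$ and an $h$-orthonormal spatial pair, and put $\tau=-\tau^X/H^{00}$. The equations become
\[
\partial_0\tau\simeq\partial_iA_{0i},\qquad
\partial_0A_{0j}\simeq\partial_j\tau+\epsilon_{ij}\partial_iA_{12},\qquad
\partial_0A_{12}\simeq\epsilon_{ij}\partial_iA_{0j}.
\]
Altogether (\ref{z1})--(\ref{z3}) satisfy a homogeneous linear symmetric hyperbolic system whose speeds lie within the two cones. They vanish at $t=0$, hence on the lens.
\end{proof}

Two lemmas are needed to compare different parameter values. The first uses the antisymmetry of the mass term, as in the theory of singular limits~\cite{KM}.

\begin{lemma}\label{stab}
Let $\bar u$ be smooth and admissible on a lens, and suppose that it solves the reduced system up to a residual of $H^s$ norm at most $\delta$. If $\|u(0)-\bar u(0)\|_s\le\delta\le1/c$, then the solution $u$ exists on the whole lens and $\|u-\bar u\|_s\le c\delta$. The constant $c$ depends on $s$, the lens, bounds for $\bar u$, its derivatives and the coefficients, and the margins in the strict inequalities. It does not depend on $M$.
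\end{lemma}

\begin{proof}
The reduced system has the form
\[
\partial_tu+{\sf B}^I(u)\partial_Iu+MJu=f(u),\qquad (JC)_{kb}=\epsilon_{ik}C_{ib},
\]
where $J$ vanishes on all other components and $f$ does not contain $M$. The symmetrizer ${\sf A}$ is block diagonal, depends only on $S$, and is the identity on the $C$ block. Put $w=u-\bar u$ and
\[
E=\sum_{|\beta|\le s}\int\langle\partial_x^\beta w,{\sf A}\,\partial_x^\beta w\rangle\,d^2x .
\]
Since $J$ is constant and antisymmetric, $MJ$ drops out of $dE/dt$. The term $\partial_t{\sf A}$ is free of $M$, because the equation for $S$ is. While $\|w\|_s$ is small the flux through the rim has the good sign, and the Sobolev product and commutator estimates give $dE/dt\le c'(E+\delta^2)$. Gronwall's inequality and continuation finish the proof.
\end{proof}

The second lemma is a local form of the adjoint argument of Fischer and Marsden~\cite{FM}. For a trace-free symmetric tensor $a$ on $B$, put $(\rot a)_k=\epsilon_{ij}D_ia_{jk}$.

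\begin{lemma}\label{onto}
Let $\gamma$ be smooth. Let $L,L'$ be linear operators with smooth coefficients, of order at most one in $a$ and zero in $b$. Then
\[
P(a,b)=\big(\epsilon_{ij}D_i(\rot a)_j+L(a,b),\ \rot b+L'(a,b)\big)
\]
maps the trace-free symmetric pairs in $H^{s+2}(B)\times H^{s+1}(B)$ onto $H^s(B)$.
\end{lemma}

\begin{proof}
In an isothermal coordinate $z$, the principal parts are nonzero multiples of ${\rm Re}\,\partial^2a_{\bar z\bar z}$ and $\partial b_{\bar z\bar z}$. The Cauchy transform gives right inverses for these, and in particular for $\rot$ itself. The remainder is compact, so $P$ has closed range.

Extend the coefficients to the plane. A functional annihilating the range is a pair of distributions supported in $B$, a real scalar $N$ and a vector $Y=Y^z$, which solve the adjoint equations on the plane. These express $\bar\partial Y$ real-linearly through $N,Y$, and $\bar\partial^2N$ through $N,Y$ and their first derivatives. By elliptic regularity $N$ and $Y$ are smooth. Differentiating the first equation, we see that $U=(N,\bar\partial N,Y,\partial Y)$ satisfies $|\bar\partial U|\le c|U|$.

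For $\lambda>0$ the operator $\mathcal L=\bar\partial-\lambda z/2$ has $[\mathcal L^*,\mathcal L]=\lambda$. Applying it to $e^{\lambda|z|^2/2}U$, which has compact support, gives Carleman's inequality
\[
\lambda\int|U|^2e^{\lambda|z|^2}\le\int|\bar\partial U|^2e^{\lambda|z|^2}.
\]
Taking $\lambda>c^2$ shows that $U=0$.
\end{proof}

Secondly, we take the flat limit with the curvature held fixed.

\begin{theorem}\label{t2}
Let $\bar u$ be any smooth admissible solution of (\ref{eom}) on a lens, with parameters $(\bar\Lambda,\bar M,\bar\kappa)$, any of which may vanish. For all nearby $(\Lambda,M,\kappa)$ there is an exact solution $u$ on the same lens with
\[
\|u-\bar u\|_s\le c\big(|\Lambda^2-\bar\Lambda^2|+|M-\bar M|+|\kappa-\bar\kappa|\big).
\]
\end{theorem}

\begin{proof}
Keep $\gamma,\cK,\chi,p_0$ fixed, and add $a$ to $S^\circ$ and $b$ to $C^\circ$. By (\ref{curl0}) and (\ref{data}), $C_{0k}$ changes by $(\rot a)_k$ and $C_{00}$ by $-\epsilon_{ij}\cK_{ik}a_{jk}$. The constraint (\ref{con}) is a polynomial equation in $(a,b,\Lambda^2,M,\kappa)$ with values in $H^s$. Its derivative in $(a,b)$ has the form of Lemma~\ref{onto}. The implicit function theorem gives a solution $(a,b)$ that is smooth in $(\Lambda^2,M,\kappa)$ and vanishes at the barred values. The residual of $\bar u$ in the new reduced system is also of the stated order. Lemma~\ref{stab} and Theorem~\ref{t1} now give the result.
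\end{proof}

Admissible vacuum data exist for all $M$ and $\Lambda$. Take $\gamma$ flat, $S^\circ=0$ and $\cK={\rm diag}(\nu_1,\nu_2)$, with distinct nonzero constants $\nu_i$. For constant $C^\circ$, (\ref{con}) reduces to
\[
4(\nu_1-\nu_2)C_{12}=\nu_1^2\nu_2^2-\Lambda^2,
\]
and $\hat g_{ij}=\frac14(\nu_1^2\nu_2^2+3\Lambda^2)\delta_{ij}$. At $\Lambda=0$ and fixed $\nu_1/\nu_2$, these data tend to Minkowski data as $\nu_i\to0$.

\medskip
Thirdly, we let the curvature go to zero together with $\Lambda$. We shall show that the limit theory is
\begin{equation}\label{lim}
C=0,\qquad\sigma_2=\tfrac34\Lambda^2+\kappa\rho,\qquad\Box\chi=W' .
\end{equation}
In vacuum this is the Lorentzian version of the conformally flat $\sigma_2$ Yamabe equation~\cite{Via}. It is not a truncation of (\ref{eom}). Indeed, if $C=0$ then (\ref{eom}) requires $Q=0$, which in vacuum with $\Lambda\neq0$ forces constant curvature.

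By contrast, (\ref{lim}) has one gravitational DOF. Locally $g=e^{2\phi}\eta$, and in coordinates
\[
S_{\mu\nu}=-\partial_\mu\partial_\nu\phi+\partial_\mu\phi\,\partial_\nu\phi-\tfrac12(\partial\phi)^2\eta_{\mu\nu}.
\]
Differentiated once, the last two equations of (\ref{lim}) are quasilinear wave equations for $\partial\phi$ and $\partial\chi$, with principal parts $H^{\mu\nu}\partial_\mu\partial_\nu$ and $g^{\mu\nu}\partial_\mu\partial_\nu$. So $\phi$ and $\partial_t\phi$ are free data, subject only to admissibility.

A \emph{bounded family} is a set of smooth solutions $\bar u$ of (\ref{lim}) on one lens, each with its own $\Lambda$, $\kappa$ and curvature scale $\alpha\in(0,1]$, such that
\[
e,\quad e^{-1},\quad\omega,\quad\chi,\quad\cK/\alpha,\quad S/\alpha,\quad\Lambda/\alpha,\quad\kappa/\alpha^2
\]
are uniformly bounded together with each of their derivatives. We also require $\hat g_{ij}/\alpha^2$ to be uniformly positive, and the lens condition to hold with a uniform margin. Any single smooth admissible solution is such a family, with $\alpha=1$.

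\begin{theorem}\label{t3}
(a) For each bounded family there is a constant $c$ with the following property. If $\bar u$ belongs to the family, $M\ge1$ and $\alpha/M\le1/c$, then (\ref{eom}) has an exact solution $u$ on the whole lens, with the same $\Lambda$ and $\kappa$, such that
\begin{equation}\label{est}
\|u-\bar u\|_s\le c\,\frac{\alpha^2}{M}.
\end{equation}
(b) Conversely, fix $\Lambda,\kappa$ and let $M\to\infty$ along a sequence. Take data that satisfy the constraints, are uniformly admissible, and have $u(0)$ and $e^{-1}(0)$ bounded in $H^s$. Then the solutions exist on a common lens, and a subsequence converges to a solution of (\ref{lim}). The convergence is weak for $C$ and in $H^{s-1}$ for all other fields.
\end{theorem}

\begin{proof}
(a) All constants below are uniform over the family. Let $\bar Q=O(\alpha^2)$ be the value of $Q$ on $\bar u$.

We first show that the initial values of $C_{0b}$ can be prescribed. Keep $\gamma,\chi,p_0$ fixed. Add $\epsilon_{ik}a_{kj}$ to $\cK_{ij}$ and $b$ to $S^\circ$, with $a,b$ symmetric and trace-free. Then $S_{0j}$ changes by $(\rot a)_j$. By (\ref{curl0}) and (\ref{data}), the polynomial map $(a,b)\mapsto C_{0b}\in H^s$ vanishes at the origin, and its derivative there has the form of Lemma~\ref{onto}. These derivatives form a precompact set whose closure consists of operators of the same form, so they have uniformly bounded right inverses. Hence the map has a Lipschitz right inverse $\Psi$ on a fixed ball, with $\Psi(0)=0$.

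We prescribe $C_{0k}=\bar Q_{0k}/M$ and $C_{00}=y$, where $y\in H^s$ is unknown, and use $\Psi$ to define $\cK$ and $S$. The constraints (\ref{con}) become
\begin{align}
(\rot C^\circ)_k&=Q_{0k}-\bar Q_{0k}-\tfrac12\epsilon_{ik}D_iy+\epsilon_{ij}\cK_{ik}C_{0j},\label{mom}\\
My&=Q_{00}-\epsilon_{ij}D_iC_{0j}+\epsilon_{ij}\cK_{ik}C^\circ_{jk}.\label{ham}
\end{align}
Let $\|y\|_s$ be at most a small fixed multiple of $\alpha$. Then $S_{ib}$ and $\cK$ are $O(\alpha)$. Since $T$ is unchanged and $\cof S$ is quadratic, $Q_{0b}$ is a Lipschitz function of the prescribed $C_{0b}$, with constant $O(\alpha)$. Using the right inverse of $\rot$, equation (\ref{mom}) defines $C^\circ(y)\in H^s$, with a bounded Lipschitz constant and
\[
\|C^\circ\|_s\le c'\big(\|y\|_s+\alpha^2/M\big).
\]
The right side of (\ref{ham}) then lies in $H^s$, is $O(\alpha^2)$ at $y=0$, and has Lipschitz constant $O(\alpha)$ in $y$. For small $\alpha/M$, the contraction principle gives a solution with $\|y\|_s=O(\alpha^2/M)$.

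By (\ref{disc}), $|S_{ii}|/\alpha$ is bounded below. So the change in $S_{00}$ given by (\ref{s00}) is also $O(\alpha^2/M)$. We have obtained admissible data that satisfy all constraints and lie within $O(\alpha^2/M)$ of $\bar u(0)$.

To evolve them, use $S/\alpha$ and $C/\alpha$ as unknowns. Divide the first equation of (\ref{div}) by $\alpha^2$, and the other equations for $S$ and $C$ by $\alpha$. The coefficients and the symmetrizer of the rescaled system are uniformly bounded, and the symmetrizer is uniformly positive. As approximate solution take $\bar u$ with its value $C=0$ replaced by $\bar Q/M$. The term $MC-Q$ then vanishes. The only residuals are linear in $\bar Q/(\alpha M)$ and $\nabla\bar Q/(\alpha M)$, so they are $O(\alpha/M)$, as is the rescaled initial error.

Lemma~\ref{stab} gives existence on the whole lens and proves (\ref{est}) for $S$ and $C$. The remaining fields $(e,\omega,\chi,p,q)$ obey a symmetric hyperbolic system in which $S$ appears only in the undifferentiated terms. The same energy estimate, with the error $O(\alpha^2/M)$ in $S$ as source, proves (\ref{est}) for them. By Theorem~\ref{t1}, $u$ solves (\ref{eom}).

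(b) Apply the energy estimate of Lemma~\ref{stab} to $u$ itself. It is independent of $M$, and so are the resulting bounds on the time derivatives of all fields other than $C$. The $H^s$ bound, the invertibility of $e$ and admissibility therefore persist on a common lens. By the Arzel\`a-Ascoli theorem, the fields other than $C$ converge in $H^{s-1}$ along a subsequence, uniformly in $t$.

Since $C$ is bounded in $H^s$, $\curl C$ is bounded as a distribution on the lens. Hence $C=(Q-\curl C)/M$ tends weakly to zero. Passing to the limit in (\ref{z1}), (\ref{z3}) and $\curl S=C$ gives (\ref{lim}).
\end{proof}

The limiting cases can now be described at the nonlinear level.

\noindent i) Let $\Lambda\to0$ with $M$ and the curvature fixed. By Theorem~\ref{t2}, every smooth admissible solution of TNMG on a lens is attained, with error $O(\Lambda^2)$. No mode is lost.

\noindent ii) Let $\Lambda\to0$ and $M\to0$. Theorem~\ref{t2} at $\bar\Lambda=\bar M=0$ shows that every smooth admissible solution of massless NMG is attained, in either order of the limits.

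\noindent iii) Let $\Lambda\to0$ in vacuum with $M>0$ fixed, on regions of size $\ell$ with curvature of order $\Lambda$. In units of $\ell$ we have $\Lambda=-1$, and the mass parameter is $M\ell\to\infty$. By Theorem~\ref{t3}, the limits of bounded admissible sequences are conformally flat with $\sigma_2=\frac34\Lambda^2$. Every smooth admissible metric of this kind is attained, however far it is from AdS$_3$, with relative error $O(\sqrt{|\Lambda|}/M)$.

Case iii) is a true reduction from two DOF to one. To identify the survivor, linearize (\ref{lim}) about AdS$_3$ with $\delta g=2\Omega g$. This gives
\[
(\Box+3\Lambda)\Omega=0,\qquad\delta S_{ab}=-\nabla_a\nabla_b\Omega-\Lambda\Omega\,\eta_{ab},\qquad\curl\delta S=0 .
\]
It is the light mode of (\ref{lin}) at $m_2\ell=0$. Its potential $\Omega$ is the Weyl factor that becomes a gauge parameter of the linearized theory at $\Lambda=0$. The mode that decouples is the graviton of mass $m_1$.

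\medskip
For comparison with four dimensions, we turn to the response to a source. Linearizing (\ref{trace}) about AdS$_3$ gives
\begin{equation}\label{pole}
\delta R=\frac{4\kappa\rho}{\Lambda}.
\end{equation}
So the linearized theory has an infinite vDVZ discontinuity in the original sense. Exact solutions need not have it.

\begin{corollary}
Use units with $M=1$. Let $\chi_0$ be a smooth solution of the matter equation in Minkowski spacetime whose $\rho=\rho(r)$ is positive, static and circularly symmetric. Put $\mathcal M(r)=2\pi\int_0^r\rho\,r\,dr$, and fix a bounded region in $t\ge0$. For all sufficiently small $\Lambda\le0$ and $\kappa\ge0$, not both zero, there is an exact solution on this region with $\chi=\chi_0+O(\sqrt{\Lambda^2+\kappa})$ and with tidal tensor
\begin{equation}\label{force}
R_{0i0j}=\partial_i\partial_j\Phi+O(\Lambda^2+\kappa),\qquad
\Phi'(r)=\sqrt{\Lambda^2r^2+\kappa\mathcal M(r)/\pi}.
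\end{equation}
The errors are uniform in the ratio $\kappa/\Lambda^2$. At $\kappa=0$ the metric is exactly AdS$_3$.
\end{corollary}

\begin{proof}
Put $\alpha^2=\Lambda^2+\kappa$, $\psi=\Phi+\frac12\Lambda r^2$ with $\Phi(0)=0$, and $\phi_0=\psi-\frac14\Lambda(r^2-t^2)$. The tensor $S_0=-\partial\partial\phi_0$ is diagonal in the polar frame, with eigenvalues
\[
\tfrac12\Lambda,\qquad-\tfrac12\Lambda-\Phi'',\qquad-\tfrac12\Lambda-\Phi'/r .
\]
Hence $\sigma_2(S_0)=\Phi''\Phi'/r-\frac14\Lambda^2=\frac34\Lambda^2+\kappa\rho>0$, and $S_0$ is admissible. The squared principal speeds of its cone are $\Phi'/r$ and $\Phi''$, each divided by $\Phi''+\Phi'/r-|\Lambda|$. They are at most $4/3$, because $\Phi''\Phi'/r\ge\Lambda^2$. So the given region lies in a lens with $r_*'=-2$.

In terms of $\phi/\alpha$ and $\chi$, system (\ref{lim}) depends smoothly on $\alpha$ and on $(\Lambda/\alpha,\kappa/\alpha^2)$, which ranges over a compact set. We have just checked that $(\phi_0/\alpha,\chi_0)$ solves it at $\alpha=0$. Take the data $\phi=\psi-\ln(1+\Lambda r^2/4)$ and $\partial_t\phi=0$, together with those of $\chi_0$. By smooth dependence for the wave system above, $(\phi/\alpha,\chi)$ exists on a slightly larger lens for small $\alpha$, and differs from $(\phi_0/\alpha,\chi_0)$ by $O(\alpha)$ with all derivatives.

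The Gaussian coordinates and frames differ from the Minkowski ones by $O(\alpha)$, so these solutions form a bounded family. Theorem~\ref{t3}(a) gives exact solutions with $S=S_0+O(\alpha^2)$. Equation (\ref{force}) follows from $R_{0i0j}=S_{00}\delta_{ij}-S_{ij}$. At $\kappa=0$ we have $\psi=0$, the metric is AdS$_3$, and no correction is needed because $\bar Q=0$.
\end{proof}

An example of such a source is the doublet $\chi_0=J_0(r)(\cos\sqrt2t,\sin\sqrt2t)$ with $W=\frac12\chi^2$, for which $\rho=\frac12(J_0^2+J_1^2)$.

Where $\kappa\mathcal M\ll\Lambda^2r^2$, (\ref{force}) gives
\[
\Phi'\simeq|\Lambda|r+\frac{\kappa\mathcal M}{2\pi|\Lambda|r},
\]
which is the AdS$_3$ force plus the singular linear response (\ref{pole}). This expansion fails inside the Vainshtein radius, defined by $\pi\Lambda^2r^2=\kappa\mathcal M(r)$. At $\Lambda=0$ the force $\sqrt{\kappa\mathcal M/\pi}$ is finite. It is not analytic in Newton's constant, so perturbation theory about Minkowski spacetime cannot find it.

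Theorems~\ref{t1} and~\ref{t2} extend to $\sigma\neq0$. The field equation is then (\ref{eom}) with $S$ replaced by $S+\sigma m^2\eta$ inside $\cof$, and with $\Lambda$ replaced by $\Lambda+2\sigma m^2$. After the same replacement in $\sigma_2$, $H$ and $\hat g$, the proofs are unchanged. Thus they also cover the partially massless points $\Lambda=-2\sigma m^2$ of NMG and generalized massive gravity. All our statements are classical and hold on lenses covered by Gaussian coordinates. We have not imposed boundary conditions at infinity, and we make no claim about inadmissible data.

In conclusion, the discontinuity of~\cite{Myung} comes from expanding about a background on which $\hat g$ vanishes. Admissible exact solutions pass continuously through $\Lambda=0$. When the limit is taken on the AdS scale, the massive graviton decouples and TNMG reduces to the scalar theory (\ref{lim}) of the light mode.

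\end{document}
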